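\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\wt}{wt}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\BDC}{\textup{BDC}}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\begin{document}

\title{No Finite-Letter Formula for the Capacity--Cost Function\\ of the Binary Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{binary deletion channel} removes each transmitted bit independently with probability $d$. Decades of work have produced increasingly tight numerical bounds on its capacity, but no formula for it. Dalai's conjecture that the capacity is convex in $d$ is also open.

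Let $\cC(d,\rho)$ be the capacity when at most a $\rho$ fraction of the bits of a codeword may be ones. For every discrete memoryless channel, the corresponding function is given by Shannon's single-letter formula. We prove that $\cC(d,\rho)$ is not given by any single-letter or finite-letter formula, nor by any closed-form expression, and that it is not convex in $d$ when $\rho$ is small. For the deletion channel over $q$ letters, with no input constraint, we prove that the capacity is not convex in $d$ for any large $q$ and has no closed form in $(d,q)$.

These results follow from upper and lower bounds that agree up to $o(1)$ nats per received one (or letter). The bounds show that the capacity oscillates as a function of $d$. The unconstrained binary case remains open.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The subject of this paper is the \emph{binary deletion channel} $\BDC_d$. It removes each bit of the transmitted word independently with probability $d$, and delivers the remaining bits in order with nothing to mark the gaps. If $0010111$ is sent and the third and fourth bits are removed, the receiver sees $00111$. This is the simplest channel that destroys synchronization; see the surveys \cite{Mit09,CR21}.

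We recall the basic definitions.\footnote{Logarithms are natural and rates are in nats, except where we quote numerical bounds in bits.} A code with $M$ words of length $n$ has rate $(\ln M)/n$. The capacity of a channel is the supremum of the rates at which the probability of a decoding error can be made to vanish as $n\to\infty$. It is standard to attach a cost to the input symbols, and for a binary input this amounts to bounding the weight of the codewords. We write $\cC(d,\rho)$ for the capacity of the $\BDC_d$ when every codeword has at most $\rho n$ ones. This is the \emph{capacity--cost function} of the channel, and by symmetry $\cC(d,1/2)$ is its unconstrained capacity. We write $\cC_q(d)$ for the unconstrained capacity of the deletion channel over an alphabet of $q$ letters.

For erasures and bit flips the capacity--cost function is elementary. With $h$ the binary entropy function and $\rho\le 1/2$, it equals $(1-d)h(\rho)$ for the erasure channel and $h(\rho+d-2\rho d)-h(d)$ for the symmetric channel. Both are instances of Shannon's single-letter formula $\max\{I(X;Y):\E X\le\rho\}$, and both are convex in $d$.

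For deletions, Dobrushin \cite{Dob67} expressed the capacity as a limit of optimization problems of growing size. A central problem since then has been to replace this limit by a formula. We show that no such formula exists in the generality in which Shannon's formula holds.

\subsection{Previous Work}

\paragraph{Lower bounds}
Mitzenmacher and Drinea \cite{MD06} proved that $\cC_2(d)\ge 0.1185\,(1-d)$ bits, using inputs with long runs. Rubinstein and Con \cite{RC23} raised the constant to $0.1221$ by optimizing the distribution of the run lengths. Further lower bounds appear in \cite{Pap26,AD26}. Over $q$ letters, uniform inputs achieve at least $(1-d)\ln q-h(d)$; see Diggavi and Grossglauser \cite{DG06}.

\paragraph{Upper bounds}
Diggavi, Mitzenmacher and Pfister \cite{DMP07} and Fertonani and Duman \cite{FD10} bounded the capacity by giving the receiver side information. For large $d$, the method of \cite{FD10} led to $0.4143\,(1-d)$ bits \cite{Dal11,RD15}, then $0.3745\,(1-d)$ \cite{RC23}, and then $0.3578\,(1-d)$ \cite{PR26}. Soysal \cite{Soy26} recently obtained $(1-d)/4$, and Papailiopoulos \cite{Pap26} determined $\cC_2(d)$ to within $0.0095$ bits for all $d$. Bounds for larger alphabets are given in \cite{MTL12,RD15}. The leading terms as $d\to0$ are known exactly \cite{KMS10,KM13}.

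\paragraph{Convexity}
Dalai \cite{Dal11} conjectured that $\cC_2(d)$ is convex. Rahmati and Duman \cite{RD15} proved a weaker inequality, with an additive entropy term. Cheraghchi \cite{Che19} derived a closed-form upper bound for $d<1/2$ that is conditional on convexity.

\paragraph{Nonexistence of formulas}
K\"orner \cite{Kor87} asked what a single-letter characterization should mean and whether one always exists. For general classes of channels with memory, negative answers follow from uncomputability \cite{EP18,Aga18,BSP20}. Those arguments cannot apply here, because the deletion capacity is computable. Closer in spirit to our argument is the work of Blakaj and Wolf \cite{BW23}, who use real algebraic geometry to rule out single-shot descriptions of sets defined by entropies.

\subsection{Our results}

By a \emph{finite-letter formula} we mean a finite nest of suprema and infima over distributions on fixed finite alphabets, in which the objective and the constraints are built using arithmetic and logarithms. Any number of auxiliary random variables is allowed. Such formulas, and all closed-form expressions built from algebraic functions, $\exp$ and $\ln$, belong to a larger class that we call \emph{tame} functions (Definition~\ref{def:tame}). Our main result is that the deletion capacity is not tame, and cannot even be approximated closely by a tame function.

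\begin{theorem}\label{thm:noformula}
Let $f$ be a tame function of two real variables, for example a finite-letter formula. Then there is an $\varepsilon>0$ for which the following hold.
\begin{enumerate}
\item For every sufficiently small $\rho$ there is a $d\in(0,1)$ with $|\cC(d,\rho)-f(d,\rho)|\ge\varepsilon\rho(1-d)$.
\item For every sufficiently large $q$ there is a $d\in(0,1)$ with $|\cC_q(d)-f(d,q)|\ge\varepsilon(1-d)$.
\end{enumerate}
\end{theorem}

The reason is that the capacity oscillates. In particular, the analogue of Dalai's conjecture is false both for sparse binary inputs and for large alphabets.

\begin{theorem}\label{thm:nonconvex}
For every $N$ and every sufficiently small $\rho$, there are $N$ disjoint intervals on each of which $d\mapsto\cC(d,\rho)$ is neither convex nor concave. For every sufficiently large $q$, the function $d\mapsto\cC_q(d)$ has $\Omega\big(\sqrt{\ln q/\ln\ln q}\big)$ such intervals.
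\end{theorem}

Both theorems follow from asymptotically matching bounds. Throughout the paper, let $p=1-d$ and
\begin{equation}\label{eq:gamma}
\gamma(u)=\max_{k\in\{1,2,\dots\}}\left\{\ln k-\frac{(k-1)u}{2}\right\}\qquad(u>0).
\end{equation}

\begin{theorem}\label{thm:binary}
Fix $p_0<1$ and let $L=\frac14\ln\frac1\rho$. As $\rho\to0$, uniformly for $L^{-2}\le p\le p_0$,
\[
\cC(d,\rho)=\rho p\left[\frac12\ln\frac{1}{\rho d}-\frac{h(p)}{p}+\gamma(pL)+o(1)\right].
\]
\end{theorem}

\begin{theorem}\label{thm:qary}
Let $L=\ln q$. As $q\to\infty$, uniformly for $L^{-2}\le p\le1$,
\[
\cC_q(d)=p\left[\ln q-\frac{h(p)}{p}+\gamma(pL)+O\!\left(\frac{\ln L}{L}\right)\right].
\]
\end{theorem}

Since $\gamma(u)=0$ for $u\ge2\ln2$, Theorem~\ref{thm:binary} gives, for every fixed $d\in(0,1)$,
\[
\cC(d,\rho)=\rho\left[\frac{1-d}{2}\ln\frac{1}{\rho d}-h(d)+o(1)\right].
\]

The term $\gamma$ has a simple meaning. In the sparse regime the information is carried by the distances between the ones. Each received one is worth about $2L$ nats, minus $h(p)/p$ nats for not knowing which transmitted one it is. If the ones are sent in tight clusters of $k$, the receiver need not identify the survivor within its cluster, which saves $\ln k$. On the other hand, a fraction of about $(k-1)p/2$ of the received ones follow another one from the same cluster, and each of these loses $L$ nats. Our upper bound shows that no input does better than the best \emph{integer} $k$. As $d$ grows, this integer jumps through the values in Table~\ref{tab:k}. Each jump produces a convex corner in the limiting curve, and between consecutive jumps with $k\geq 3$ the curve is concave.

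\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c||}
\hline
cluster size $k$ & range of $u=pL$ & shape of the limiting curve\\ \hline
$1$ & $[1.386,\infty)$ & convex\\ \hline
$2$ & $[0.811,1.386]$ & convex for $u<1$, concave for $u>1$\\ \hline
$3$ & $[0.575,0.811]$ & concave\\ \hline
$4$ & $[0.446,0.575]$ & concave\\ \hline
$5$ & $[0.365,0.446]$ & concave\\ \hline
\end{tabular}
\caption{The maximizer in \eqref{eq:gamma}, and the shape of the curve $F$ of Section~\ref{sec:osc}.}
\label{tab:k}
\end{table}

We do not settle either question for the single function $\cC_2(d)=\cC(d,1/2)$, and we do not improve the numerical bounds on it. What we show is that a formula for it, or a proof of its convexity, could not extend to all weight constraints or to all alphabets. Theorem~\ref{thm:noformula} also leaves room for expressions with a sum or a maximum over all integers, such as \eqref{eq:gamma}.

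\subsection{Organization}
Section~\ref{sec:theory} develops the tools for the upper bounds, and Section~\ref{sec:upper} applies them. Section~\ref{sec:lower} proves the matching lower bounds. In both cases we treat large alphabets first, since the argument is a simpler version of the binary one. Section~\ref{sec:main} deduces Theorems~\ref{thm:noformula} and~\ref{thm:nonconvex}.

\section{Upper Bound Theory}\label{sec:theory}

From now on $L=\frac14\ln\frac1\rho$ in the binary setting, $L=\ln q$ in the $q$-ary setting, and $u=pL$. We assume that $L$ is large. All asymptotic notation refers to $L\to\infty$ and is uniform over the range of $p$ in the relevant theorem. We set
\[
B=\ceil{L^4},\qquad L'=L-6\ln L,
\]
so that $pB\ge L^2$ and $\ln(BL)\le6\ln L$.

\subsection{The Dual Bound and Auxiliary Deletion Channels}

We use side information together with the dual form of capacity, as in \cite{DMP07,FD10,Che19}.

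\begin{claim}\label{claim:dual}
Let $\widetilde W$ be a channel on words of length $n$ whose output determines the output of the deletion channel. Suppose that some distribution $\widetilde Q$ satisfies $D(\widetilde W_x\|\widetilde Q)\le Rn+o(n)$ for every allowed input $x$. Then the capacity is at most $R$.
\end{claim}

\begin{proof}
For a random codeword $X$ we have $I(X;Y)\le I(X;\widetilde Y)\le\E D(\widetilde W_X\|\widetilde Q)$. Now apply Fano's inequality.
\end{proof}

Call a symbol \emph{marked} if it is a one in the binary setting, or any letter in the $q$-ary setting. Our auxiliary channel cuts the input after every $B$th marked symbol and reports the output of each block separately. It also reports the number of blocks, and the output of the remainder, which has fewer than $B$ marked symbols. These last two items take only polynomially many values in $n$. We give them uniform distributions under $\widetilde Q$, so they contribute $O(\ln n)$ to the divergence. We give the outputs of the blocks a product distribution, and it remains to bound the divergence of a single block.

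Fix a block $x$. Let $Y$ be its output, with law $W_x$, and let $S\subseteq[B]$ be the set of marked symbols that survive. Since $H(Y)=H(S)+H(Y\mid S)-H(S\mid Y)$ and $H(S)=Bh(p)$, every distribution $Q$ satisfies
\begin{equation}\label{eq:block}
D(W_x\|Q)=-\E\ln Q(Y)-H(Y\mid S)-Bh(p)+H(S\mid Y).
\end{equation}

\subsection{The Price of Ambiguity}

The last term in \eqref{eq:block} is large when many marked symbols can be confused with one another. But when two confusable symbols both survive, the output is more predictable and the first term is smaller. In this section we show that $\gamma$ bounds the net effect. Let $u_0=\infty$ and $u_k=2\ln(1+1/k)$ for $k\geq1$.

\begin{claim}\label{claim:gamma}
An integer $k$ attains the maximum in \eqref{eq:gamma} if and only if $u_k\le u\le u_{k-1}$. In that case $ku\ge1$ and $(k-1)u\le2$. Moreover, $\gamma\ge0$, and $\gamma((1-\varepsilon)u)\le\gamma(u)+\varepsilon/(1-\varepsilon)$ for $0<\varepsilon<1$.
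\end{claim}

\begin{proof}
Passing from $k$ to $k+1$ changes the objective by $(u_k-u)/2$, and $u_k$ is decreasing. This gives the first statement, and the second follows from $1/k\le u_k\le2/k$. Taking $k=1$ gives $\gamma\ge0$. Finally, if $k$ is optimal at $(1-\varepsilon)u$, then $\gamma((1-\varepsilon)u)-\gamma(u)\le(k-1)\varepsilon u/2\le\varepsilon/(1-\varepsilon)$.
\end{proof}

\begin{lemma}\label{lem:price}
Let $\sim$ be either an equivalence relation on $[B]$, or the relation $|s_i-s_j|\le\Delta$ for some $s_1\le\dots\le s_B$ and $\Delta\geq0$. Let $M_j=|\{i:i\sim j\}|$. Let $K$ be the number of $j\in S$ such that $i\sim j$ for some $i\in S$ with $i<j$. Then
\[
\E\Big[\sum_{j\in S}\ln M_j-L'K\Big]\le pB\left[\gamma(u)+O\!\left(\frac{\ln L}{L}\right)\right].
\]
\end{lemma}

\begin{proof}
The value of $K$ does not change if we require $i>j$ instead of $i<j$. Indeed, for an equivalence relation both counts equal $|S|$ minus the number of classes that meet $S$. For the other relation, both equal the number of related pairs of consecutive elements of $S$.

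Write $M_j=1+M_j^-+M_j^+$, where $M_j^-$ and $M_j^+$ count the related indices below and above $j$. Averaging the two counts and using $(1-a)+(1-b)\ge1-ab$ for $a,b\in[0,1]$, we get
\[
\E K=\frac p2\sum_j\left[\big(1-d^{M_j^-}\big)+\big(1-d^{M_j^+}\big)\right]\ge\frac p2\sum_j\big(1-d^{M_j-1}\big).
\]
It therefore suffices to show that, for every integer $1\le M\le B$,
\begin{equation}\label{eq:single}
\ln M-\frac{L'}{2}\big(1-d^{M-1}\big)\le\gamma(u)+O\!\left(\frac{\ln L}{L}\right).
\end{equation}
Let $y=(M-1)p$, so that $1-d^{M-1}\ge1-e^{-y}$. If $y\ge10(\ln L)/L$, the subtracted term is at least $(5-o(1))\ln L\ge\ln B$, and the left side of \eqref{eq:single} is at most $0$. Otherwise we use $1-e^{-y}\ge y(1-y/2)$. With $\varepsilon=11(\ln L)/L$, the left side is then at most
\[
\ln M-\frac{(M-1)(1-\varepsilon)u}{2}\le\gamma((1-\varepsilon)u),
\]
and Claim~\ref{claim:gamma} completes the proof.
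\end{proof}

\section{The Upper Bounds}\label{sec:upper}

\subsection{Large Alphabets}

Here a block is a word $x\in[q]^B$, and we let $i\sim j$ when $x_i=x_j$. The distribution $Q$ first picks a length uniformly from $\{0,\dots,B\}$ and then generates the letters in order. The first letter is uniform. Each later letter is uniform with probability $1-1/L$, and is a copy of a uniformly chosen earlier letter with probability $1/L$.

Every letter thus has conditional probability at least $(1-1/L)/q$, and a letter that has already appeared has conditional probability at least $1/(BL)$. Exactly $K$ letters of $Y$ have already appeared, so
\[
-\ln Q(Y)\le\ln(B+1)+|S|\,(L+2/L)-L'K.
\]
Given $Y$, we can guess the position of each received letter uniformly among the positions of $x$ that hold this letter. Hence $H(S\mid Y)\le\E\sum_{j\in S}\ln M_j$. Since $H(Y\mid S)=0$, equation \eqref{eq:block} and Lemma~\ref{lem:price} give
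\[
D(W_x\|Q)\le pB\left[L-\frac{h(p)}p+\gamma(u)+O\!\left(\frac{\ln L}{L}\right)\right].
\]
By Claim~\ref{claim:dual}, this proves the upper bound in Theorem~\ref{thm:qary}.

\subsection{Sparse Binary Inputs}

Let
\[
\Lambda=\frac12\ln\frac1{\rho d}=2L-\frac12\ln d,\qquad\Delta=\frac{L}{\sqrt\rho}.
\]
The role of the letters is now played by the runs of zeros between received ones. For $\theta\ge1$, let $R_\theta$ be the law of $\lfloor\theta\Gamma^2\rfloor$, where $\Gamma$ is a standard normal variable. This choice is borrowed from the analysis of the discrete-time Poisson channel \cite{LM09}.

\begin{claim}\label{claim:binomial}
There is a bounded function $\kappa$, with $\kappa(t)\to0$ as $t\to\infty$, such that for all integers $G\ge0$, with $m=pG$,
\[
D\big(\Bin(G,p)\,\|\,R_\theta\big)\le\frac12\ln\frac\theta d-\frac12+\frac{m+1}{2\theta}+\kappa(md).
\]
\end{claim}

The proof is at the end of the section. We use the mixture $R=(1-1/L)R_{1/\rho}+(1/L)R_\Delta$. If $m>\Delta$, we apply the claim to the first component; here $md\to\infty$ because $d\ge1-p_0$. If $m\le\Delta$, we apply it to the second component and get a divergence of at most $L-\frac12\ln d+\frac32\ln L+O(1)$. In both cases,
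\begin{equation}\label{eq:gap}
D\big(\Bin(G,p)\,\|\,R\big)\le\Lambda-\frac12+\frac{\rho m}{2}+o(1)-L'\cdot\mathbf 1[m\le\Delta].
\end{equation}

Fix a block $x$. It has $B$ ones and ends with a one. Let $s_j$ be $p$ times the number of zeros that precede its $j$th one, let $s_0=0$, and let $i\sim j$ when $|s_i-s_j|\le\Delta$. Write $S=\{j_1<\dots<j_N\}$, and put $j_0=0$ and $j_{N+1}=B$. The output is
\[
Y=0^{Y_1}1\,0^{Y_2}1\cdots0^{Y_N}1\,0^{Y_{N+1}}.
\]
Given $S$, the $Y_t$ are independent binomial variables with means $m_t=s_{j_t}-s_{j_{t-1}}$, and these means sum to $s_B$.

\paragraph{The cost of the output}
Under $Q$, we pick $N$ uniformly from $\{0,\dots,B\}$ and draw the $N+1$ run lengths independently from $R$. Exactly $K$ of the indices $2\le t\le N$ have $m_t\le\Delta$. Summing \eqref{eq:gap} over $t$ gives
\begin{equation}\label{eq:output}
-\E\ln Q(Y)-H(Y\mid S)\le\ln(B+1)+(pB+1)\left(\Lambda-\frac12+o(1)\right)+\frac{\rho s_B}{2}-L'\,\E K.
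\end{equation}

\paragraph{The ambiguity of the deletion pattern}
Given $Y$, we guess $j_1,\dots,j_N$ in order. Knowing $j_{t-1}$, we form the set
\[
\mathcal G_t=\{j\in[B]:|s_j-s_{j_{t-1}}-Y_t|\le\Delta/2\}.
\]
With probability $1-1/L$ we guess uniformly in $\mathcal G_t$ (if it is nonempty), and otherwise we guess uniformly in $[B]$.

Suppose that $|Y_t-m_t|\le\Delta/2$. Then $j_t\in\mathcal G_t$, and every $j\in\mathcal G_t$ satisfies $j\sim j_t$. So the guess is correct with probability at least $(1-1/L)/M_{j_t}$. In every case it is correct with probability at least $1/(BL)$. By Chebyshev's inequality,
\[
\Pr\big[\,|Y_t-m_t|>\Delta/2\;\big|\;S\,\big]\le\frac{4m_t}{\Delta^2}=\frac{4\rho m_t}{L^2}.
\]
Conditional entropy is at most the expected value of $-\ln$ of the probability of guessing correctly. Therefore
\begin{equation}\label{eq:ambiguity}
H(S\mid Y)\le\E\sum_{j\in S}\ln M_j+\frac{2pB}{L}+\frac{24\ln L}{L^2}\,\rho s_B.
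\end{equation}

\paragraph{Summing over the blocks}
We substitute \eqref{eq:output} and \eqref{eq:ambiguity} into \eqref{eq:block} and apply Lemma~\ref{lem:price}. Since $\ln(B+1)+\Lambda=o(pB)$,
\[
D(W_x\|Q)\le pB\left[\Lambda-\frac12-\frac{h(p)}p+\gamma(u)+o(1)\right]+\left(\frac12+o(1)\right)\rho s_B.
\]
The bracket is positive, because $h(p)/p\le1+2\ln L$. An allowed input has at most $\rho n/B$ blocks, and their values of $s_B$ sum to at most $pn$. The total divergence is therefore at most
\[
n\rho p\left[\Lambda-\frac{h(p)}p+\gamma(u)+o(1)\right]+O(\ln n).
\]
By Claim~\ref{claim:dual}, this proves the upper bound in Theorem~\ref{thm:binary}.

\begin{proof}[Proof of Claim~\ref{claim:binomial}]
The density $(2\pi\theta y)^{-1/2}e^{-y/(2\theta)}$ of $\theta\Gamma^2$ is decreasing, so $R_\theta(y)$ is at least its value at $y+1$. For $Y\sim\Bin(G,p)$, Jensen's inequality gives
\[
-\E\ln R_\theta(Y)\le\frac12\ln\big(2\pi\theta(m+1)\big)+\frac{m+1}{2\theta}.
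\]
Let $\sigma^2=md$ be the variance of $Y$. Since $m+1\le(\sigma^2+1)/d$, it suffices to show that
\[
H(Y)\ge\tfrac12\ln\big(2\pi e(\sigma^2+1)\big)-\kappa(\sigma^2).
\]
For bounded $\sigma$ this follows from $H(Y)\ge0$. For large $\sigma$, write
\[
H(Y)-\ln\sigma=-\sum_y\Pr[Y=y]\,\ln\big(\sigma\Pr[Y=y]\big).
\]
The local limit theorem for the binomial law holds uniformly as $\sigma\to\infty$. It shows that every term of this expression is eventually nonnegative. It also shows that, for fixed $A$, the terms with $|y-m|\le A\sigma$ converge to $-\int_{-A}^A\phi\ln\phi$, where $\phi$ is the standard normal density. Letting $A\to\infty$ gives $H(Y)\ge\frac12\ln(2\pi e\sigma^2)-o(1)$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

\subsection{The framework}

We start with a version of Dobrushin's coding theorem \cite{Dob67} for inputs of variable length. We write $\wt(X)$ for the number of ones in $X$.

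\begin{lemma}\label{lem:coding}
Let $X$ be a random word with $0<\E|X|<\infty$, and let $Y$ be the output of the deletion channel on $X$. In the binary setting, assume that $\E\wt(X)<\rho\E|X|$. Then the capacity is at least $\big(I(X;Y)-H(|Y|)\big)/\E|X|$.
\end{lemma}

\begin{proof}
Let $I^*=I(X;Y)-H(|Y|)$, let $\pi$ be the law of $|Y|$, and fix $\delta>0$. Draw $e^{N(I^*-2\delta)}$ codewords, each a concatenation $x_1\cdots x_N$ of independent copies of $X$, padded with zeros to length $n=\ceil{N(\E|X|+\delta)}$. A codeword that is too long or too heavy is replaced by $0^n$ and counted as an error. By the law of large numbers, this has vanishing probability.

The decoder accepts a codeword if some prefix of the received word can be parsed as $y_1\cdots y_N$ with
\[
\prod_{i=1}^N\frac{\Pr[Y=y_i\mid X=x_i]}{\Pr[Y=y_i]}\,\pi(|y_i|)\ge e^{N(I^*-\delta)}.
\]
By the law of large numbers again, the transmitted codeword is accepted with probability tending to $1$. For any other codeword and any fixed list of lengths $|y_i|$, the product has expectation at most $\prod_i\pi(|y_i|)$. These bounds sum to at most $1$ over all lists. By Markov's inequality, each wrong codeword is accepted with probability at most $e^{-N(I^*-\delta)}$, and a union bound finishes the proof.
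\end{proof}

Let $k$ attain the maximum in \eqref{eq:gamma}. Our inputs are sequences of i.i.d.\ \emph{clusters}, each containing $k$ marked symbols. Using repetition to survive a high deletion probability goes back to \cite{MD06}. Let $X_r$ be the concatenation of the first $r$ clusters, let $Y_r$ be the output on $X_r$, and let $\ell$ be the mean length of a cluster. Since $H(|Y_r|)=O(\ln r)$, Lemma~\ref{lem:coding} shows that the capacity is at least
\begin{equation}\label{eq:rate}
\limsup_{r\to\infty}\frac{I(X_r;Y_r)}{r\ell},
\end{equation}
provided that $\ell>k/\rho$ in the binary setting.

Let $\omega$ denote all the randomness used to generate the clusters, and let $n_i\sim\Bin(k,p)$ be the number of marked symbols of the $i$th cluster that survive. If $\Xi$ and $T$ are any functions of $\omega$ and of $\mathbf n=(n_i)_{i\geq1}$, then
\begin{equation}\label{eq:chain}
I(\Xi;Y_r\mid T)\le I(\omega,\mathbf n;Y_r)=I(\omega;Y_r)+I(\mathbf n;Y_r\mid\omega)\le I(X_r;Y_r)+rH(n_1).
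\end{equation}
Let $P=\Pr[n_1\ge1]$ and $P_2=\Pr[n_1\ge2]$. We will use the estimates
\begin{equation}\label{eq:estimates}
\begin{gathered}
P=kp\left[1-\frac{(k-1)p}{2}+O(L^{-2})\right],\qquad P_2=kp\left[\frac{(k-1)p}{2}+O(L^{-2})\right],\\
H(n_1)\le kp\left[\frac{h(p)}{p}-\ln k+O(L^{-1})\right].
\end{gathered}
\end{equation}
For $k=1$ these hold with no error term. For $k\ge2$, Claim~\ref{claim:gamma} gives $\lambda:=kp\le4/L$, and the first two follow by inclusion--exclusion. For the third, comparison with the geometric law of mean $\lambda$ gives $H(n_1)\le\lambda(1+\lambda-\ln\lambda)$, while $h(p)/p\ge1-p-\ln p$. Claim~\ref{claim:gamma} also gives $k\le2L+1$ and $P\ge kp/2\ge1/(2L)$.

\subsection{Large Alphabets}

A cluster is a uniformly random letter repeated $k$ times. Let $T$ be the list of the nonzero values among $n_1,\dots,n_r$, and let $\Xi$ be the list of the corresponding letters. Given $T$, the letters in $\Xi$ are independent and uniform, and $Y_r$ determines them. Hence $I(\Xi;Y_r\mid T)=rPL$. By \eqref{eq:rate}, \eqref{eq:chain} and \eqref{eq:estimates},
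\[
\cC_q(d)\ge\frac{PL-H(n_1)}{k}\ge p\left[L-\frac{(k-1)u}{2}+\ln k-\frac{h(p)}{p}-O(L^{-1})\right].
\]
This completes the proof of Theorem~\ref{thm:qary}.

\subsection{A distribution on run lengths for sparse inputs}

To meet the upper bound, the input must have two properties. First, the distances between \emph{surviving} clusters should follow the law of $\theta\Gamma^2$ used in Claim~\ref{claim:binomial}. Second, the runs of zeros inside a cluster should be short enough to be hidden by the noise in the long runs. Subject to this they should be as long as possible, so that they carry information when two ones of a cluster survive. Let
\[
\theta=\frac{kp}{P\rho}\ge\frac1\rho,\qquad z=\frac{1}{kL^2\sqrt\rho}.
\]

\begin{claim}\label{claim:compound}
There is a nonnegative random variable $A$ with $\E A=P\theta$ and the following property. If $N\geq1$ is geometric with success probability $P$, then the sum of $N$ independent copies of $A$ has the law of $\theta\Gamma^2$.
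\end{claim}

\begin{proof}
Consider the inverse Gaussian subordinator, whose Laplace exponent is $\psi(s)=\sqrt{1+2\theta s}-1$. Let $A$ be its value at an independent exponential time of mean $P$. Then $\E A=P\psi'(0)=P\theta$. The sum of $N$ such times is exponential with mean $1$. So the sum of $N$ copies of $A$ has Laplace transform $1/(1+\psi(s))=(1+2\theta s)^{-1/2}$, which is that of $\theta\Gamma^2$.
\end{proof}

Draw $A_i$ as in Claim~\ref{claim:compound} and $Z_i$ uniformly from $[z,2z]$, all independently. The $i$th cluster is
\[
0^{\ceil{A_i/p}}\,1\,\big(0^{\ceil{Z_i/p}}\,1\big)^{k-1}.
\]
Since $\E A_i/p=k/\rho$ and $z/p\le\rho^{-1/2}$, its mean length satisfies
\begin{equation}\label{eq:length}
\frac k\rho<\ell\le\frac k\rho\big(1+O(\sqrt\rho)\big).
\end{equation}

\subsection{Analysis of the distribution}

Send the infinite sequence of clusters through the channel. Let $i_1<i_2<\cdots$ be the indices with $n_i\ge1$, and let $i_0=0$. With $a=\theta/\sqrt L$, define
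\[
U_t=A_{i_{t-1}+1}+\dots+A_{i_t},\qquad V_t=\sqrt{U_t+a},\qquad Z'_t=Z_{i_t},\qquad T_t=n_{i_t}.
\]
The variables $V_t,Z'_t,T_t$ for $t\ge1$ are mutually independent, and $U_t$ has the law of $\theta\Gamma^2$.

Fix $\delta>0$ and let $t_0=\lfloor(1-\delta)Pr\rfloor$. We apply \eqref{eq:chain} with $\Xi=(V_t,Z'_t)_{2\le t\le t_0}$ and $T=(T_t)_{t\le t_0}$. Writing $\mathcal O=(Y_r,T)$, independence gives
\begin{equation}\label{eq:sum}
I(X_r;Y_r)\ge\sum_{t=2}^{t_0}\big[I(V_t;\mathcal O)+I(Z'_t;\mathcal O)\big]-rH(n_1).
\end{equation}

We bound each term with the inequality that underlies the Blahut--Arimoto algorithm \cite{Ari72,Bla72}. If $V$ has density $f$ and $g(\cdot\mid\mathcal O)$ is any conditional density, then
\[
I(V;\mathcal O)\ge\E\ln\frac{g(V\mid\mathcal O)}{f(V)}.
\]
The event $i_t\le r$ is determined by $\mathcal O$, since it says that $Y_r$ contains at least $T_1+\dots+T_t$ ones. On this event, $\mathcal O$ also identifies the ones of $Y_r$ that come from cluster $i_t$, and so determines the two run lengths that we use below. Off this event we take $g=f$.

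The log-ratios defined below are integrable, and their laws do not depend on $t\ge2$ or on $r$. Since $\Pr[i_{t_0}>r]\to0$, restricting them to the event $i_t\le r$ changes their expectations by an amount that tends to $0$ as $r\to\infty$, uniformly in $t$. We may therefore compute the unrestricted expectations.

\paragraph{The runs between clusters}
Let $G_t$ be the number of transmitted zeros between the last surviving one of cluster $i_{t-1}$ and the first surviving one of cluster $i_t$. Let $\widehat Y_t$ be the number of these zeros that are received. Our estimate of $V_t$ is $\widehat V_t=\sqrt{\widehat Y_t+a}$.

We have $pG_t=U_t+\xi_t$, where $\xi_t$ accounts for rounding and for the inner zeros of at most $i_t-i_{t-1}+1$ clusters. Thus
\[
0\le\xi_t\le(i_t-i_{t-1}+1)(2kz+kp)\le(i_t-i_{t-1}+1)\,\frac{3}{L^2\sqrt\rho}.
\]
Since $\E(i_t-i_{t-1}+1)^2\le8/P^2\le32L^2$, it follows that
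\begin{equation}\label{eq:offset}
\E\big(\sqrt{pG_t+a}-V_t\big)^2\le\frac{\E\xi_t^2}{4a}=O(L^{-3/2}).
\end{equation}
The channel noise is controlled by the following claim, whose proof we postpone.

\begin{claim}\label{claim:sqrt}
If $Y\sim\Bin(G,p)$ and $a>1$, then
\[
\E\big(\sqrt{Y+a}-\sqrt{pG+a}\big)^2\le\frac{d}{4(1-a^{-1/4})}+\frac{4}{\sqrt a}.
\]
\end{claim}

Combining the claim with \eqref{eq:offset} and $d\ge1-p_0$, we get $\E(\widehat V_t-V_t)^2\le(1+o(1))\,d/4$.

The variable $\sqrt{U_t}$ has the law of $\sqrt\theta\,|\Gamma|$, whose differential entropy is $\frac12\ln(\pi e\theta/2)$. By a change of variables, the differential entropy of $V_t$ is
\[
\frac12\ln\frac{\pi e\theta}{2}+\frac12\E\ln\frac{\Gamma^2}{\Gamma^2+L^{-1/2}}=\frac12\ln\frac{\pi e\theta}{2}-o(1).
\]
Let $g$ be the normal density with mean $\widehat V_t$ and variance $d/4$. The expected log-ratio is then at least
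\begin{equation}\label{eq:big}
\frac12\ln\frac{\pi e\theta}{2}-\frac12\ln\frac{\pi d}{2}-\frac12-o(1)=\frac12\ln\frac\theta d-o(1)\ge\Lambda-o(1).
\end{equation}

\paragraph{The runs inside a cluster}
If $T_t=1$ we take $g=f$. Otherwise, let $Y'_t$ be the number of received zeros between the first two surviving ones of cluster $i_t$. Let $j\in\{1,\dots,k-1\}$ be the number of inner runs that separate these two ones in the input. Given $j$ and $Z'_t$, the variable $Y'_t$ has law $\Bin(j\ceil{Z'_t/p},p)$. Hence
\[
\E\big[(Y'_t/j-Z'_t)^2\;\big|\;T_t\ge2\big]\le2z+2\le3z.
\]
The receiver does not know $j$. So we let $g$ be the average, over $1\le j'\le k-1$, of the normal densities with mean $Y'_t/j'$ and variance $z$. We have $f=1/z$ on $[z,2z]$ and $\Pr[T_t\ge2]=P_2/P$. Keeping only the term $j'=j$, we find that the expected log-ratio is at least
\begin{equation}\label{eq:small}
\frac{P_2}{P}\left[\ln z-\ln k-\frac12\ln(2\pi z)-\frac32\right]=\frac{P_2}{P}\big[L-O(\ln L)\big].
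\end{equation}

\paragraph{The rate}
We substitute \eqref{eq:big} and \eqref{eq:small} into \eqref{eq:sum}, let $r\to\infty$, and then let $\delta\to0$. By \eqref{eq:rate},
\[
\cC(d,\rho)\ge\frac1\ell\Big[P\big(\Lambda-o(1)\big)+P_2\big(L-O(\ln L)\big)-H(n_1)\Big].
\]
Recall that $\Lambda=2L+O(1)$ and $(k-1)p\le2/L$. By \eqref{eq:estimates}, the bracket is at least
\[
kp\left[\Lambda-(k-1)u+\frac{(k-1)u}{2}+\ln k-\frac{h(p)}{p}-o(1)\right]=kp\left[\Lambda-\frac{h(p)}p+\gamma(u)-o(1)\right].
\]
Dividing by $\ell$, and using \eqref{eq:length} and $L\sqrt\rho\to0$, completes the proof of Theorem~\ref{thm:binary}.

\begin{proof}[Proof of Claim~\ref{claim:sqrt}]
Let $m=pG$ and $w=m+a$. The square in question equals $(Y-m)^2/(\sqrt{Y+a}+\sqrt w)^2$. If $|Y-m|\le w^{3/4}$, the denominator is at least $4w(1-w^{-1/4})$. Since $\E(Y-m)^2=md\le wd$, this case contributes at most the first term. Otherwise the square is at most $(Y-m)^4/w^{5/2}$. Since $\E(Y-m)^4\le3m^2+m\le4w^2$, this case contributes at most the second term.
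\end{proof}

\section{From the Bounds to the Main Theorems}\label{sec:main}

\subsection{Oscillations of the Capacity}\label{sec:osc}

Define
\[
F(u)=u\big(\gamma(u)+\ln u-1\big).
\]
For $p=u/L$ with $1/L\le u\le1$, we have $h(p)/p=\ln L-\ln u+1+O(1/L)$ and $\ln d=O(1/L)$. Theorems~\ref{thm:binary} and~\ref{thm:qary} therefore give, uniformly in this range,
\begin{align}
\frac L\rho\;\cC\!\left(1-\frac uL,\rho\right)&=(2L-\ln L)\,u+F(u)+o(1),\label{eq:limbin}\\
L\;\cC_q\!\left(1-\frac uL\right)&=(L-\ln L)\,u+F(u)+O\!\left(\frac{u\ln L}{L}\right).\label{eq:limq}
\end{align}
The large terms are linear in $u$, so they have no effect on convexity. For $k\ge3$, let $J_k=[u_{k+1},u_{k-1}]$. Every $u\in J_k$ satisfies $u<1$ and $1/(k+1)\le u\le3/k$.

\begin{lemma}\label{lem:osc}
Let $k\ge3$, and let $\varphi$ be a function on $J_k$. Suppose that for some constant $c$ we have $|\varphi(u)-cu-F(u)|<1/(48k^3)$ for all $u\in J_k$. Then $\varphi$ is neither convex nor concave on $J_k$.
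\end{lemma}

\begin{proof}
Let $\delta_\varphi(v,s)=\varphi(v)-\frac12\big(\varphi(v-s)+\varphi(v+s)\big)$. This quantity is never positive for a convex function and never negative for a concave one. By assumption, $|\delta_\varphi-\delta_F|<1/(24k^3)$. It therefore suffices to show that $\delta_F$ is at least $1/(24k^3)$ at one choice of $(v,s)$ and at most $-1/(24k^3)$ at another.

By Claim~\ref{claim:gamma}, on $[u_k,u_{k-1}]$ the function $F$ equals
\[
F_k(u)=u\ln(ku)-\frac{(k-1)u^2}{2}-u,\qquad\text{and}\qquad F_k''(u)=\frac1u-(k-1).
\]
Since $u_k\ge2/(k+\frac12)$, on this interval we have $F''\le(5-2k)/4\le-k/12$. The interval has length $2\ln\frac{k^2}{k^2-1}\ge2/k^2$. Taking $v$ to be its midpoint and $s=1/k^2$, we get
\[
\delta_F(v,s)\ge\frac{k}{12}\cdot\frac{s^2}{2}=\frac1{24k^3}.
\]

Next, $F_k(u)-F_{k+1}(u)=u(u-u_k)/2$. So at $u_k$ the slope of $F$ jumps up by $u_k/2\ge6/(7k)$. On both sides of this point, $F''\ge-k$ within $J_k$. Taking $v=u_k$ and $s=1/(4k^2)$, we get
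\[
-\delta_F(v,s)\ge\frac s2\cdot\frac{6}{7k}-\frac{ks^2}{2}=\left(\frac3{28}-\frac1{32}\right)\frac1{k^3}\ge\frac1{24k^3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonconvex}]
The intervals $J_3,J_6,\dots,J_{3N}$ are pairwise disjoint, and the substitution $d=1-u/L$ is affine. For fixed $N$ and small $\rho$, equation \eqref{eq:limbin} shows that Lemma~\ref{lem:osc} applies on each of these intervals. In \eqref{eq:limq}, the error on $J_k$ is $O\big((\ln L)/(kL)\big)$. This is below $1/(48k^3)$ for all $k\le c_0\sqrt{L/\ln L}$, where $c_0>0$ is an absolute constant.
\end{proof}

\subsection{No Formula}

An expansion of the real field is \emph{o-minimal} if every subset of $\mathbb R$ that is first-order definable in it is a finite union of points and intervals; see \cite{vdD98}.

\begin{definition}\label{def:tame}
A real function is \emph{tame} if its graph is definable, with real parameters, in some o-minimal expansion of the real field.
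\end{definition}

Wilkie \cite{Wil96} proved that the real field with the exponential function is o-minimal. Functions definable in this structure include the algebraic functions, $\exp$, $\ln$ and $x\ln x$. They are closed under composition, case distinctions, implicit definition, and suprema and infima over definable sets of real vectors.

In a finite-letter formula, each distribution is a real vector of fixed dimension, and each entropy is a finite sum of terms $-x\ln x$. Hence every finite-letter formula is tame. This covers, for example, the finite-length bounds of \cite{FD10,RC23} at any fixed length. The structure stays o-minimal if we add restricted analytic functions \cite{vdDM94} and antiderivatives of definable functions of one variable \cite{Spe99}.

We need one standard consequence of the $C^2$ cell decomposition theorem \cite[Chapters 3 and 7]{vdD98}. It is obtained by decomposing the domain of $f$ according to the sign of $\partial^2f/\partial d^2$.

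\begin{claim}\label{claim:cells}
For every tame function $f(d,y)$ there is an integer $N_0$ with the following property. For each $y$, one can remove at most $N_0$ points from $(0,1)$ so that, on each remaining interval, $f(\cdot,y)$ is twice continuously differentiable and its second derivative has constant sign (possibly zero).
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:noformula}]
Take $N_0$ from Claim~\ref{claim:cells}, and let $N=N_0+1$ and $\varepsilon=1/(96(3N)^3)$. Let $\rho$ be small, and define
\[
\varphi(u)=\frac L\rho\,f\!\left(1-\frac uL,\rho\right).
\]
One of the $N$ disjoint intervals $J_3,J_6,\dots,J_{3N}$ contains no $u$ for which $1-u/L$ is a removed point. On this interval $\varphi$ is convex or concave. By Lemma~\ref{lem:osc}, the interval contains a point $u$ with
\[
\big|\varphi(u)-(2L-\ln L)\,u-F(u)\big|\ge2\varepsilon.
\]
If $\rho$ is small enough, the error term in \eqref{eq:limbin} is at most $\varepsilon$ on all $N$ intervals. At $d=1-u/L$ we then have
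\[
|f(d,\rho)-\cC(d,\rho)|\ge\frac{\varepsilon\rho}{L}\ge\varepsilon\rho(1-d),
\]
since $u<1$. The statement about $\cC_q$ follows in the same way from \eqref{eq:limq}.
\end{proof}

\subsection{Open Problems}

The oscillations come from the fact that the best cluster size is an integer. For the unconstrained binary channel with $d\to1$, the run lengths are also integers, and the best known inputs take them of order $1/(1-d)$. We do not know whether rounding them leaves a large enough trace to refute Dalai's conjecture, or to show that $\cC_2(d)$ is not tame. It would also be interesting to find the smallest alphabet and the largest weight $\rho$ for which convexity fails. Our proofs give no reasonable bound on either.

\end{document}
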